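\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{result}{Result}
\newcommand{\err}{\operatorname{err}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{The time range of Markovian master equations for large composite systems and its dependence on dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The accuracy of Lindblad equations is examined for a composite system whose parts occupy the sites of a $d$-dimensional lattice, each coupled with strength $\lambda$ to its own thermal reservoir. A coarse-grained equation with a smooth window, the universal Lindblad equation, is shown to reproduce local observables up to time $t$ with error $O(\lambda^2[t+\ln(1/\lambda)]^d)$. The bound holds for any lattice size and needs no assumption on level spacings or relaxation. It is then shown that no other equation does better in the worst case. In every dimension there are periodically driven lattices on which every Markovian description, however nonlocal, has error at least of order $\min\{1,\lambda^2t^d\}$. For $d=1,2$ the same is true of time-independent Hamiltonians, for every semigroup that respects the constraints of the microscopic model. The time for which a Markovian description can be guaranteed is therefore of order $\lambda^{-2/d}$. For $d\ge2$ this is much shorter than the relaxation time $\lambda^{-2}$.
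\end{abstract}

\maketitle

\section{Introduction}

Master equations of Lindblad form \cite{Lindblad} are the usual means of describing a quantum system weakly coupled to reservoirs. Their derivation rests on the reservoir correlation time $\tau_c$ being much shorter than the relaxation time $\tau_S\sim\lambda^{-2}$, where $\lambda$ is the coupling strength. For a fixed finite system the argument was made rigorous by Davies \cite{Davies}. The same equations are now routinely applied to systems with very many interacting parts, and there it is less clear what the separation of timescales guarantees.

Cresser and Facer \cite{CF} considered composite systems whose parts are damped by separate reservoirs. Coarse-graining over an interval $\Delta t$ with $\tau_c\ll\Delta t\ll\tau_S$ gives a Lindblad equation \cite{SB}, and they observed that the coupling $\Omega$ between the parts supplies a further timescale. The global secular equation arises for $\Delta t\gg\Omega^{-1}$. For $\Delta t\ll\Omega^{-1}$ one obtains a partial secular equation, which reduces to the local equation at small $\Omega$. Their error estimates are orders of magnitude, and their examples have two components.

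Rigorous estimates have since been found. Mozgunov and Lidar \cite{ML} bounded the error of the coarse-grained equation. Nathan and Rudner \cite{NR} derived the universal Lindblad equation (see also \cite{KD}), with a residual of order $\Gamma^2\tau_c$ in the equation of motion, where $\Gamma$ is the total damping rate. Scandi and Alhambra \cite{SA} obtained an error growing only linearly in time, and bounds uniform in time are now available for finite systems that relax fast enough \cite{IM26,PC}. Agerskov and Nathan \cite{AN} reached exponential accuracy in $1/\sqrt{\Gamma\tau_c}$ by giving up the Lindblad form, whose limitations at order $\lambda^2$ were discussed in \cite{Tup}. When each of $N$ parts has its own reservoir, however, $\Gamma\propto N\lambda^2$, and these bounds say nothing as $N\to\infty$.

For large systems the natural quantities are local observables, and the natural tool is the Lieb--Robinson bound \cite{Shi,YRT}. The closest earlier work is that of Ikeuchi and Mori \cite{IM25}. They showed that the error of the universal Lindblad equation vanishes with $\lambda$ in the thermodynamic limit, provided that a conjectured property, accelerated dissipation, holds. This leaves open what is true without such an assumption, and whether a different equation might avoid it.

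Both questions are addressed here. For driven lattices in any dimension $d$, and for static lattices with $d\le2$, the smallest error that a Markovian description can guarantee for local observables up to time $t$ is found to be of order
\begin{equation}
\min\{1,\lambda^2t^d\}
\label{main}
\end{equation}
once $t\gtrsim\ln(1/\lambda)$. Thus $\tau_c\ll\tau_S$ is not a sufficient condition for large composite systems. There is another timescale, $\lambda^{-2/d}$, which no choice of coarse-graining can extend.

Section \ref{Deriv} sets up the model and proves the upper bound. Section \ref{Limits} formulates the lower bound and explains its origin. The two models that prove it are worked out in Section \ref{Examples}, and the locality estimates are collected in Appendix \ref{Locality}.

\section{Master equation derivation\label{Deriv}}

\subsection{Model and measure of error}

Finite-dimensional subsystems are placed on the $N$ sites of a finite subset of $\mathbb Z^d$. With $\hbar=1$ and $0<\lambda\le\frac12$, the Hamiltonian is
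\begin{equation}
H(t)=H_S(t)+H_R+\lambda\sum_xX_x(t)B_x,\qquad H_S(t)=\sum_x\left[h^0_x(t)+h_x(t)\right].
\label{H}
\end{equation}
The Hermitian operators $h_x^0$ and $X_x$ act on site $x$ alone, with $\|X_x\|\le1$ and $h^0_x$ arbitrary. The coupling $h_x$ acts within distance $r\ge1$ of $x$, and $\|h_x\|\le\Omega$. Any time dependence is piecewise continuous and defined for all real $t$. The model is called static if there is no time dependence, and periodic if it has a period $T$.

Each site has an independent bosonic reservoir, with inverse temperature $\beta_x$ and spectral density $J_x(\omega)$, continued as an odd function. It is convenient to represent the thermal state as the vacuum $|0\rangle$ of modes of both signs of frequency \cite{AW}. Then $H_R=\sum_x\int_{\mathbb R}\omega\,b_x^\dagger(\omega)b_x(\omega)\,d\omega$ and
\begin{equation}
B_x(t)=b_x(f_{x,t})+b_x^\dagger(f_{x,t}),\qquad f_{x,t}(\omega)=e^{i\omega t}f_x(\omega),\qquad f_x(\omega)^2=\frac{J_x(\omega)}{1-e^{-\beta_x\omega}}.
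\end{equation}
Here $b_x(\xi)=\int\xi^*(\omega)b_x(\omega)\,d\omega$, and $f_x$ is real but may change sign. The correlation function factorizes as
\begin{equation}
G_x(u-u')=\langle0|B_x(u)B_x(u')|0\rangle=\int dw\,g_x^*(u-w)g_x(u'-w),\qquad g_x(t)=\int\frac{d\omega}{\sqrt{2\pi}}f_x(\omega)e^{i\omega t}.
\label{G}
\end{equation}
The only assumption made about the reservoirs is
\begin{equation}
|g_x(t)|\le g_0e^{-|t|/\tau_c},
\label{decay}
\end{equation}
which implies $|G_x(t)|\le Ce^{-|t|/2\tau_c}$. Throughout, $C$ and $c$ denote positive constants, not always the same. In this Section they depend only on $d,r,\Omega,g_0,\tau_c$.

Two reservoirs will be needed later. With the cutoff frequency as unit and $0<\beta<\infty$, put
\begin{equation}
\varphi(\omega)=e^{-\omega^2/2}\left[\frac{\omega}{1-e^{-\beta\omega}}\right]^{1/2}.
\end{equation}
The Ohmic reservoir $J=\omega e^{-\omega^2}$ has $f=\varphi$, and the cubic reservoir $J=\omega^3e^{-\omega^2}$ has $f=\omega\varphi$. Both satisfy Eq.~(\ref{decay}), because $\varphi$ is analytic and rapidly decreasing in a strip about the real axis.

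The initial state is $\rho\otimes|0\rangle\langle0|$, and the exact reduced state is written $\cE_t\rho$. A local observable is a Hermitian operator $O$ with $\|O\|\le1$, supported in a ball of radius $r$. The error of an approximate evolution $\Phi_t$ is
\begin{equation}
\err(t)=\sup_{0\le s\le t}\ \sup_{O\ \mathrm{local}}\|\cE_s^\dagger O-\Phi_s^\dagger O\|.
\end{equation}
This is the largest error in a local expectation value over all initial states of the system.

\subsection{Coarse-graining with a smooth window}

In \cite{CF} the dissipator is built from the interaction integrated over a rectangular window of length $\Delta t$. The universal Lindblad equation \cite{NR} uses the window $g_x$ instead. Let $U_S$ be the propagator of $H_S$, write $X_x(u|s)=U_S^\dagger(u,s)X_x(u)U_S(u,s)$, and set
\begin{equation}
L_x(s)=\lambda\int du\,g_x(u-s)X_x(u|s),\qquad
Q_x(s)=\lambda^2\iint_{u>u'}du\,du'\,g_x^*(u-s)g_x(u'-s)X_x(u|s)X_x(u'|s).
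\label{LQ}
\end{equation}
With $\Delta H_x=(Q_x-Q_x^\dagger)/2i$, the equation is
\begin{equation}
\frac{d\rho}{dt}=-i\Big[H_S+\sum_x\Delta H_x,\rho\Big]+\sum_x\left(L_x\rho L_x^\dagger-\tfrac12\{L_x^\dagger L_x,\rho\}\right).
\label{ULE}
\end{equation}
Its generator is static or periodic when the model is. For the rest of this Section, $\Phi_t$ is its propagator.

We pass to the interaction picture, with $\bar X_x(u)=X_x(u|0)$. Define a map on observables by
\begin{equation}
\cK_x(u,u',w)Y=\lambda^2\Theta(u-u')\Big\{g_x^*(u-w)g_x(u'-w)[\bar X_x(u),Y]\bar X_x(u')
+g_x(u-w)g_x^*(u'-w)\bar X_x(u')[Y,\bar X_x(u)]\Big\},
\label{K}
\end{equation}
where $\Theta$ is the step function. Two generators are obtained by fixing different arguments:
\begin{equation}
\cR(s)=\sum_x\iint du'\,dw\,\cK_x(s,u',w),\qquad \cD(s)=\sum_x\iint du\,du'\,\cK_x(u,u',s).
\end{equation}
By Eq.~(\ref{G}), $\cR$ is the Bloch--Redfield generator. The second is $\cD Y=\sum_x(\bar L_x^\dagger Y\bar L_x-Y\bar Q_x-\bar Q_x^\dagger Y)$. Since $Q_x+Q_x^\dagger=L_x^\dagger L_x$, this is the adjoint generator of Eq.~(\ref{ULE}) in the interaction picture.

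\subsection{Second order expansion with an extensive remainder}

The first step is to show that the error of $\cR$ grows as $N$ rather than $N^2$. The only property of $H_S$ required is the Lieb--Robinson estimate (Appendix \ref{Locality})
\begin{equation}
\sum_y\|[\bar X_y(w),\bar X_x(u)]\|\le C(1+|w-u|)^d.
\label{comm}
\end{equation}

Let $U(s,s')$ be the propagator of $\lambda\sum_x\bar X_x(s)B_x(s)$. For a pure initial system state $\psi$, put $\Psi(s)=U(s,0)|\psi,0\rangle$ and $\langle Y\rangle_s=\langle\Psi(s)|Y|\Psi(s)\rangle$. The Dyson series converges on the vectors for which all exponential moments of the photon number are finite, and preserves this set of vectors. This justifies the manipulations below.

From $[b_x(f_{x,w}),B_x(u)]=G_x(w-u)$ we have
\begin{equation}
b_x(f_{x,w})U(s,s')=U(s,s')b_x(f_{x,w})-i\lambda\int_{s'}^sdu\,G_x(w-u)U(s,u)\bar X_x(u)U(u,s').
\label{pull}
\end{equation}
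Put $\gamma=\max_x\int|G_x|$. Applying Eq.~(\ref{pull}) once or twice shows that, for any system operator $Z$,
\begin{equation}
\|b_x(f_{x,w})\Psi(s)\|\le\lambda\gamma,\qquad\|b_x(f_{x,w})U(w,s)Z\Psi(s)\|\le2\lambda\gamma\|Z\|.
\label{bbound}
\end{equation}

For a fixed system operator $Y$ we have $d\langle Y\rangle_s/ds=i\lambda\sum_x\langle Z_xB_x(s)\rangle_s$, with $Z_x=[\bar X_x(s),Y]$. By Eq.~(\ref{pull}), the annihilation part of $B_x$ contributes
\begin{equation}
\lambda^2\int_0^sdu\,G_x(s-u)\langle\Psi(s)|Z_xU(s,u)\bar X_x(u)|\Psi(u)\rangle.
\end{equation}
Into this we substitute the exact identity
\begin{equation}
U(s,u)\bar X_x(u)\Psi(u)=\bar X_x(u)\Psi(s)-i\lambda\sum_y\int_u^sdw\,U(s,w)[\bar X_y(w),\bar X_x(u)]B_y(w)\Psi(w).
\end{equation}
The first term on the right gives the first half of the Bloch--Redfield generator. In the second term, let the annihilation part of $B_y(w)$ act to the right and the creation part to the left. Equations (\ref{bbound}) and (\ref{comm}) then bound its contribution by
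\begin{equation}
C\lambda^4\|Y\|\int_0^sdu\,|G_x(s-u)|(1+s-u)^{d+1}\le C\lambda^4\|Y\|.
\end{equation}
The creation part of $B_x(s)$ is treated in the same way, acting on the bra. Finally, extending the $u$ integral to $-\infty$ costs at most $C\lambda^2\|Y\|e^{-s/2\tau_c}$ per site. Summing over $x$ gives
\begin{equation}
\left|\frac{d}{ds}\langle Y\rangle_s-\langle\cR(s)Y\rangle_s\right|\le CN\|Y\|\left(\lambda^4+\lambda^2e^{-s/2\tau_c}\right).
\label{Born}
\end{equation}

\subsection{Comparison with the exact evolution}

As was noticed in \cite{NR}, $\cD-\cR$ is a total derivative. Explicitly,
\begin{equation}
\cM(s)=\sum_x\iiint du\,du'\,dw\,[\Theta(s-w)-\Theta(s-u)]\,\cK_x(u,u',w),\qquad\frac{d\cM}{ds}=\cD-\cR.
\end{equation}
The transformation $1+\cM$ used there would leave terms of order $\lambda^4N^2$. We use $e^{\cM}$, which leaves only commutators.

The integrand of $\cM(s)$ vanishes unless $s$ lies between $u$ and $w$. Hence, in each of $\cM(s)$, $\cR(s)$ and $\cD(s)$, the operators $\bar X_x$ are evaluated at times whose distance from $s$ has an exponentially decaying weight. Furthermore $\cK_x$ is quadratic in left and right multiplications by $\bar X_x$, and left multiplications commute with right ones. So $\|[\cK_x,\cK_y]\|$ is at most $C\lambda^4$, times the four window factors, times a sum of four norms $\|[\bar X_x(\cdot),\bar X_y(\cdot)]\|$. Equation (\ref{comm}) now gives, in completely bounded norm,
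\begin{equation}
\|\cM\|\le C\lambda^2N,\qquad\|[\cR,\cM]\|+\|[\cD,\cM]\|\le C\lambda^4N.
\label{Mbound}
\end{equation}

Suppose $\lambda^2N\le1$, so that $e^{\|\cM\|}\le C$. Take any Hermitian $O$ with $\|O\|\le1$. Let $Y(s)$ solve $dY/ds=-\cD(s)Y$, with $Y(t)$ equal to $O$ in the interaction picture. Then $\|Y(s)\|\le1$ for $0\le s\le t$, and $Y(0)=\Phi_t^\dagger O$. Up to the remainder in Eq.~(\ref{Born}), the derivative of $\langle e^{\cM(s)}Y(s)\rangle_s$ is the expectation of the following map applied to $Y(s)$:
\begin{equation}
\cR e^{\cM}+\frac{de^{\cM}}{ds}-e^{\cM}\cD=\int_0^1d\theta\left\{[\cR,e^{\theta\cM}]e^{(1-\theta)\cM}+e^{\theta\cM}[\cD,e^{(1-\theta)\cM}]\right\}.
\end{equation}
By Eq.~(\ref{Mbound}) this map has norm at most $C\lambda^4N$. We integrate from $0$ to $t$ and use $\|e^{\cM}-1\|\le C\lambda^2N$ at both ends. The exact and approximate expectation values of $O$ then differ by at most $C\lambda^2N(1+\lambda^2t)$. If $\lambda^2N>1$ that bound is trivially true. Attaching an ancilla changes none of the steps, so we have proved the following.

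\begin{result}
For all $N$ and all $t\ge0$, $\ \|\cE_t-\Phi_t\|_\diamond\le C\lambda^2N(1+\lambda^2t)$.
\label{R1}
\end{result}

For comparison, integrating a residual $\Gamma^2\tau_c$ gives a term $\lambda^4N^2t$ in place of $\lambda^4Nt$. The saved factor of $N$ is what makes the next result sharp.

\subsection{Large lattice limit}

Put $\ell=t+\ln(1/\lambda)$. Appendix \ref{Locality} shows that, for a local observable, the lattice can be replaced by a ball of radius $C\ell$ in both the exact and the approximate evolution. The cost is at most $C(\lambda^2+\lambda^4t\ell^d)$. Result \ref{R1} applied to this ball gives $\err(t)\le C\lambda^2\ell^d(1+\lambda^2t)$. The last factor is bounded whenever $\lambda^2\ell^d\le1$, and $\err\le2$ always. Hence:

\begin{result}
For every model of the form (\ref{H}) satisfying Eq.~(\ref{decay}), whatever its size and its reservoir temperatures, Eq.~(\ref{ULE}) has
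\[
\err(t)\le C\lambda^2\,[t+\ln(1/\lambda)]^d .
\]
\label{R2}
\end{result}

\section{Limits of a Markovian description\label{Limits}}

\subsection{A property of all Markovian descriptions}

By a Markovian description we mean any family $\Phi_t$ of positive trace-preserving linear maps such that $\Phi_{t+s}=\Phi_t\Phi_s$ for a static model, or $\Phi_{mT}=(\Phi_T)^m$ for a periodic one. It need not be local or perturbative, and it may depend on the model and on $\lambda$ in any way.

We say that it \emph{respects constraints} if, whenever a subspace is invariant under all the operators $h^0_x,h_x,X_x$, it maps states on that subspace to states on that subspace. The exact evolution has this property. So does every Lindblad equation whose Hamiltonian and jump operators lie in the algebra generated by those operators. This covers the local, global and partial secular equations, the coarse-grained equation for every $\Delta t$, and Eq.~(\ref{ULE}).

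Let $P$ project onto such a subspace, or let $P=1$ if no constraint is imposed. For a local observable $O$ define
\begin{equation}
A(t)=\|P(\cE_t^\dagger O)P\|.
\end{equation}
This is the largest magnitude of the expectation value of $O$ that can be produced at time $t$ from an initial state in the subspace. The corresponding quantity for $\Phi$ cannot increase from $t_1$ to $t_2>t_1$, these being multiples of $T$ in the periodic case. The reason is that $\Phi_{t_2}\rho=\Phi_{t_1}(\Phi_{t_2-t_1}\rho)$, and $\Phi_{t_2-t_1}\rho$ is itself an allowed initial state. Every Markovian description therefore has
\begin{equation}
\err(t_2)\ge\tfrac12\,[A(t_2)-A(t_1)].
\label{witness}
\end{equation}
Revivals of contractive quantities are a standard sign of memory \cite{BLP}. What has to be shown is that a single-site observable can revive by an amount of order one at arbitrarily weak coupling.

\begin{result}
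Fix $d$, $\Omega>0$ and $0<\beta<\infty$, and take cubic reservoirs. There are constants $c,t_0,\lambda_0>0$ such that the following hold for all $\lambda\le\lambda_0$ and $t\ge t_0$.

(a) There is a periodic model, with period independent of $\lambda$ and $t$, for which every Markovian description has $\err(t)\ge c\min\{1,\lambda^2t^d\}$.

(b) If $d=1$ or $2$, there is a static model for which the same is true of every Markovian description that respects constraints.

(c) For Ohmic reservoirs, (a) holds with $\lambda^2t^d$ replaced by $\lambda^2t^d/\ln t$.

Moreover, for every $\vartheta>0$ there is a constant $C_\vartheta$ such that, for all sufficiently small $\lambda$, models of each of the types (a) and (b) force $\err(C_\vartheta\lambda^{-2/d})\ge\frac12-\vartheta$.
\label{R3}
\end{result}

The proof occupies Section \ref{Examples}. Results \ref{R2} and \ref{R3} together establish Eq.~(\ref{main}).

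\subsection{Where is the memory?}

A qubit coupled through its occupation number displaces its reservoir. The coherence between two configurations that differ on $N$ sites is therefore reduced by a factor $e^{-\kappa/2}$, with $\kappa\propto\lambda^2N$. If the configurations are separated slowly and then brought back together, the displacement is undone and the coherence returns. This is Unruh's false loss of coherence \cite{Unruh}. If they already differ at $t=0$, the sudden onset of the coupling radiates a record of the difference, and the loss is permanent. This is the initial slip \cite{SSO}.

For a single qubit both effects are of order $\lambda^2$. In the models below, a single-site observable evolved backwards for a time $t_1$ becomes a coherence between configurations that differ on $N\sim t_1^d$ sites, and it suffers the slip on all of them. Evolved for a longer time $t_2$, it has contracted to one site again, and the slip is absent. A semigroup cannot reproduce both cases, because it keeps no record of when the coupling began.

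\section{Illustrative examples\label{Examples}}

Both models occupy the box $\{1,\dots,n\}^d$, so $N=n^d$. The corner site $(1,\dots,1)$ carries an additional control qubit, which is not coupled to a reservoir. For the cubic reservoir write $\varphi_s=e^{i\omega s}\varphi$, so that $f_s=-i\,\partial_s\varphi_s$, and define
\begin{equation}
\nu=\|\varphi\|^2,\qquad\tau_0=\frac1\nu\int_{\mathbb R}|\langle\varphi,\varphi_s\rangle|\,ds,\qquad\kappa=\lambda^2\nu N.
\end{equation}
We take $\lambda^2\nu\le1$. The internal rate $\epsilon$ of the models is a constant, independent of $\lambda$ and $n$, satisfying
\begin{equation}
\epsilon\tau_0\le10^{-3},\qquad\pi\epsilon\le\Omega.
\label{eps}
\end{equation}

\subsection{A driven lattice in any dimension}

Give site $x$ the rank $k(x)=\sum_i(x_i-1)$, which runs from $0$ to $K-1$, where $K=d(n-1)+1$. For each $x$ choose a neighbour $x^-$ of rank $k(x)-1$ and a neighbour $x^+$ of rank $k(x)+1$. At the first corner, $x^-$ stands for the control qubit. At the opposite corner, terms referring to $x^+$ are omitted. Each site has two qubits, with occupation numbers $q_{x1}$ and $q_{x2}$.

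We take $h_x^0=0$. The period $T=4/\epsilon$ consists of four equal stages.
\begin{itemize}
\item In the first stage, $X_x=q_{x1}$ and $h_x=\frac{\pi\epsilon}{2}\Pi_x(1-\sigma_{x2})$. Here $\sigma_{x2}$ flips the second qubit at $x$, and $\Pi_x$ projects onto odd values of $q_{x^-1}+q_{x^+1}$.
\item In the second stage, $h_x=0$ and $X_x$ changes linearly from $q_{x1}$ to $q_{x2}$.
\item The third and fourth stages are the same with the labels $1$ and $2$ exchanged.
\end{itemize}

Within any stage the operators $h_x$ and $X_x$ all commute. The net effect of the first stage is to flip qubit 2 at $x$ when $\Pi_x=1$. Each initial configuration of bits therefore follows a classical history, and reservoir $x$ is driven by the numerical value of $X_x$ along that history.

Let $z_x(m)$ be the bit to which reservoir $x$ is coupled at time $2m/\epsilon$, and let $z_x(-1)$ be the initial value of $q_{x2}$. The history obeys the reversible rule
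\begin{equation}
z_x(m+1)=z_x(m-1)+z_{x^-}(m)+z_{x^+}(m)\pmod2,
\label{rule}
\end{equation}
with the control bit constant.

Let $\zeta$ be the solution with control bit $1$ and $\zeta(-1)=\zeta(0)=0$. By induction, for $m\le K$ we have $\zeta_x(m)=1$ exactly when $k(x)<m$, since the first and third terms of Eq.~(\ref{rule}) cancel. One more step gives $\zeta_x(K+1)=\zeta_x(K)=1$ for all $x$. The rule is symmetric under reversal of $m$, so $\zeta(2K+1-m)=\zeta(m)$. Thus $\zeta$ fills the box and then empties it, and each site is switched on once and off once.

\subsubsection{Cubic reservoirs}

Take $P=1$, let $O$ flip the control qubit, and let $t=2m_*/\epsilon$ with $m_*$ even. The matrix $\cE_t^\dagger O$ has one nonzero entry in each row and column. That entry links two histories whose final configurations differ only in the control bit. Since Eq.~(\ref{rule}) is linear, the difference of these histories modulo 2 is $\zeta(m_*-1-m)$, whichever pair is considered.

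Let $\Delta_x(s)$ be the difference between the values of $X_x(s)$ along the two histories. It is continuous, with $\Delta_x(t)=0$ and $|\dot\Delta_x|\le2\epsilon$. The entry is an overlap of coherent states of the reservoirs, and has modulus
\begin{equation}
\exp\Big(-\frac{\lambda^2}{2}\sum_x\|\alpha_x\|^2\Big),\qquad
\alpha_x=\int_0^t\Delta_x(s)f_s\,ds=i\Big[\Delta_x(0)\varphi+\int_0^t\dot\Delta_x(s)\varphi_s\,ds\Big].
\label{alpha}
\end{equation}
The norm $A(t)$ is the largest of these moduli.

For $t_1$, take $m_*$ to be whichever of $K+1$ and $K+2$ is even. Then $|\Delta_x(0)|=1$ for every site and every pair of histories. Projecting $\alpha_x$ on $\varphi$ gives
\begin{equation}
\|\alpha_x\|\ge\sqrt\nu\,(1-2\epsilon\tau_0).
\label{a1}
\end{equation}

For $t_2$, take $m_*=2K+2$, and consider the pair in which one history is identically zero. Now $\Delta_x(0)=0$, and $\Delta_x$ has just two ramps. So $|\dot\Delta_x|\le\epsilon$ and $\int|\dot\Delta_x|=2$, and therefore
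\begin{equation}
\|\alpha_x\|^2\le\iint|\dot\Delta_x(s)\dot\Delta_x(s')\langle\varphi_s,\varphi_{s'}\rangle|\,ds\,ds'\le2\epsilon\tau_0\nu.
\label{a2}
\end{equation}
It follows that
\begin{equation}
A(t_1)\le e^{-(1-2\epsilon\tau_0)^2\kappa/2}\le e^{-3\kappa/8},\qquad A(t_2)\ge e^{-\epsilon\tau_0\kappa}\ge e^{-\kappa/8}.
\label{Adriven}
\end{equation}
For $\kappa\le1$ we have $e^{-\kappa/8}-e^{-3\kappa/8}\ge0.19\kappa$, and Eq.~(\ref{witness}) gives
\begin{equation}
\err(t_2)\ge\kappa/15,\qquad t_2\le4(d+1)n/\epsilon.
\label{lower}
\end{equation}

\subsubsection{Ohmic reservoirs}

An Ohmic thermal reservoir has noise at zero frequency, which would dephase the two histories irreversibly. To avoid this we multiply every $X_x(s)$ by $\sin\omega_1s$, where $\omega_1\ge1$ is a multiple of $2\pi/T$. Then $f_s$ is replaced by $f_s\sin\omega_1s$ in the definition of $\alpha_x$.

Let $\chi$ be a fixed smooth cutoff function, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Define
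\begin{equation}
\tilde\varphi_s(\omega)=\chi(\omega/\omega_1)f(\omega)e^{i\omega s}\,\frac{i\omega\sin\omega_1s-\omega_1\cos\omega_1s}{\omega_1^2-\omega^2},
\qquad\partial_s\tilde\varphi_s=\chi(\omega/\omega_1)f_s\sin\omega_1s.
\end{equation}
Redefine $\nu=\|\tilde\varphi_0\|^2$, which lies between $c\,\omega_1^{-2}$ and $C\omega_1^{-2}$.

The quantity $\omega_1^2\langle\tilde\varphi_s,\tilde\varphi_{s'}\rangle$ is a finite sum, with bounded coefficients, of Fourier transforms evaluated at $s'-s$. Each function transformed is $f(\omega)^2$ times a fixed smooth compactly supported function of $\omega/\omega_1$. Two integrations by parts give $|\langle\tilde\varphi_s,\tilde\varphi_{s'}\rangle|\le C\nu(1+|s-s'|)^{-2}$. Hence $\int|\langle\tilde\varphi_s,\tilde\varphi_{s'}\rangle|\,ds'\le\nu\tau_0$ for a constant $\tau_0$ independent of $\omega_1$. We use this $\tau_0$ in Eq.~(\ref{eps}).

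The derivations of Eqs.~(\ref{a1}) and (\ref{a2}) now apply unchanged to the part of $\alpha_x$ that comes from $\chi f$. The part that comes from $(1-\chi)f$ has norm at most $Ct\,e^{-\omega_1^2/32}$ for all times up to $t$. This is less than $\sqrt\nu/10$ when $\omega_1^2$ is a sufficiently large constant times $\ln t$. Since
\[
\tfrac12(0.998-0.1)^2>\tfrac38,\qquad\tfrac12(\sqrt{0.002}+0.1)^2<\tfrac18,
\]
we again have $A(t_1)\le e^{-3\kappa/8}$ and $A(t_2)\ge e^{-\kappa/8}$. So Eq.~(\ref{lower}) holds, now with $\nu$ of order $1/\ln t$.

\subsection{The static Young diagram model}

Let $d=1$ or $2$, and put $p=n^{d-1}$. Label the sites $x=(i,j)$, with $1\le i\le n$ and $1\le j\le p$. Each carries one qubit, with occupation number $q_x$, and the reservoirs are cubic.

Let $S_x^+$ raise qubit $x$ provided that its lower neighbours $(i-1,j)$, $(i,j-1)$ are occupied and its upper neighbours $(i+1,j)$, $(i,j+1)$ are empty. Neighbours outside the box are ignored, and the control qubit counts as the lower neighbour of $(1,1)$. Put $S_x^-=(S_x^+)^\dagger$ and $\eta=e^{-\lambda^2\nu/2}$. The model is $X_x=q_x$ and
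\begin{equation}
H_S=\eta^{-1}H_c+\lambda^2\langle\varphi,\omega\varphi\rangle\sum_xq_x,\qquad H_c=\sum_xc_x(S_x^++S_x^-),
\end{equation}
with
\begin{equation}
c_x=\frac{2\epsilon}{n+p}\sqrt{m_x(n+p-m_x)}\le\epsilon,\qquad m_x=i-j+p.
\end{equation}
The on-site term and the factor $\eta^{-1}$ compensate the usual reservoir renormalizations.

Let $|e\rangle$ be the state in which all qubits, including the control, are empty. Let $\cV$ be spanned by $|e\rangle$ together with the states in which the control is occupied and the occupied sites form a Young diagram. Denote the empty diagram by $|\emptyset\rangle$ and the full one by $|\blacksquare\rangle$. Every term of the model leaves $\cV$ invariant, and we take $P$ to be the projector onto it.

The projector $\Pi_x=S_x^+S_x^-+S_x^-S_x^+$ indicates that site $x$ can be added or removed. Each of the $p$ rows has at most one site of each kind, so
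\begin{equation}
\sum_x\Pi_x\le2p\quad\text{on }\cV.
\label{perim}
\end{equation}

\subsubsection{Evolution without reservoirs}

Dynamics on Young diagrams maps to free fermions \cite{Young}. If row $j$ has length $l_j$, place a fermion at position $l_j+p+1-j$ of a chain of $n+p$ positions. Adding site $x$ moves a fermion from $m_x$ to $m_x+1$, and is allowed exactly when the latter position is vacant.

The amplitudes $c_x$ are those of the perfect transfer chain \cite{PST}. The one-particle Hamiltonian is $4\epsilon/(n+p)$ times a transverse component of a spin $(n+p-1)/2$. At time
\begin{equation}
t_1=\frac{\pi(n+p)}{4\epsilon}
\end{equation}
it has produced a rotation by $\pi$, which reflects the chain. Up to phases, $\psi(t)=e^{iH_ct}|\emptyset\rangle$ therefore equals $|\blacksquare\rangle$ at $t_1$, and equals $|\emptyset\rangle$ at $t_2=2t_1\le\pi n/\epsilon$.

\subsubsection{Evolution with reservoirs}

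Let $O$ be the flip of the control qubit multiplied by $1-q_{(1,1)}$. This is a single-site observable, and on $\cV$ it equals $|e\rangle\langle\emptyset|+|\emptyset\rangle\langle e|$. The state $|e\rangle$ is decoupled from the reservoirs, and $H|e,0\rangle=0$. Hence $P(\cE_t^\dagger O)P=|e\rangle\langle w_t|+|w_t\rangle\langle e|$, where $|w_t\rangle=\langle0|e^{iHt}|\emptyset,0\rangle$ is orthogonal to $|e\rangle$. So $A(t)=\|w_t\|$.

Introduce the displacements $D_x=\exp\{\lambda[b_x^\dagger(\varphi)-b_x(\varphi)]\}$ and the polaron transformation $W=\prod_xD_x^{q_x}$. Since $f=\omega\varphi$,
\begin{equation}
\tilde H=WHW^\dagger=H_R+\eta^{-1}\sum_xc_x(S_x^+D_x+S_x^-D_x^\dagger).
\end{equation}
As $W|\emptyset,0\rangle=|\emptyset,0\rangle$, we have $w_t=\langle0|W^\dagger\Psi(t)$, where now $\Psi(t)=e^{i\tilde Ht}|\emptyset,0\rangle$. We show that $\Psi(t)$ stays close to $\psi(t)\otimes|0\rangle$.

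Differentiating $e^{i\tilde H(t-u)}b_x(\varphi_{u-t})\Psi(u)$ with respect to $u$ and integrating gives
\begin{equation}
b_x(\varphi)\Psi(t)=\frac{i\lambda c_x}{\eta}\int_0^tdu\,\langle\varphi_{u-t},\varphi\rangle\,e^{i\tilde H(t-u)}(S_x^+D_x-S_x^-D_x^\dagger)\Psi(u).
\end{equation}
The vector $(S_x^+D_x-S_x^-D_x^\dagger)\Psi$ has squared norm $\langle\Psi|\Pi_x|\Psi\rangle$. Minkowski's inequality and Eq.~(\ref{perim}) therefore give
\begin{equation}
\Big(\sum_x\|b_x(\varphi)\Psi(t)\|^2\Big)^{1/2}\le\eta^{-1}\lambda\epsilon\nu\tau_0\sqrt{2p}.
\label{few}
\end{equation}

Next, $\eta^{-1}D_x|0\rangle=e^{\lambda b_x^\dagger(\varphi)}|0\rangle$ and $\eta^{-1}D_x^\dagger|0\rangle=e^{-\lambda b_x^\dagger(\varphi)}|0\rangle$. We can write
\begin{equation}
\big(e^{\pm\lambda b_x^\dagger(\varphi)}-1\big)|0\rangle=\pm\lambda b_x^\dagger(\varphi)\,\chi_x^\pm,\qquad
\chi_x^\pm=\int_0^1e^{\pm\theta\lambda b_x^\dagger(\varphi)}|0\rangle\,d\theta,\qquad\|\chi_x^\pm\|\le\eta^{-1}.
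\end{equation}
It follows that
\begin{equation}
(\tilde H-H_c)\,\psi\otimes|0\rangle=\lambda\sum_xc_x\,b_x^\dagger(\varphi)\,\xi_x,\qquad
\xi_x=S_x^+\psi\otimes\chi_x^+-S_x^-\psi\otimes\chi_x^-.
\end{equation}
The two parts of $\xi_x$ are orthogonal, so $\sum_x\|\xi_x\|^2\le2p/\eta^2$ by Eq.~(\ref{perim}).

Consider the overlap $F(t)=\langle\psi(t),0|\Psi(t)\rangle$, for which $F(0)=1$. The Cauchy--Schwarz inequality and Eq.~(\ref{few}) give
\begin{equation}
|\dot F|\le\lambda\sum_xc_x\|\xi_x\|\,\|b_x(\varphi)\Psi\|\le2\eta^{-2}\lambda^2\epsilon^2\nu\tau_0\,p.
\end{equation}
So, for $t\le t_2$,
\begin{equation}
|1-F(t)|\le\delta:=2\pi\eta^{-2}\epsilon\tau_0\kappa,\qquad\big\|\Psi(t)-\psi(t)\otimes|0\rangle\big\|\le\sqrt{2\delta}.
\end{equation}

At $t_2$ this gives $A(t_2)\ge|F(t_2)|$. At $t_1$, the component of $W^\dagger\Psi$ orthogonal to the reservoir vacuum has norm $\sqrt{1-A(t_1)^2}$. The same component of $W^\dagger|\blacksquare,0\rangle$ has norm $\sqrt{1-e^{-\kappa}}$. Therefore
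\begin{equation}
A(t_2)\ge1-\delta,\qquad\sqrt{1-A(t_1)^2}\ge\sqrt{1-e^{-\kappa}}-\sqrt{2\delta}.
\label{Astatic}
\end{equation}

For $\kappa\le1$ we have $1-e^{-\kappa}\ge0.63\kappa$. Also $\eta^{-2}\le e$, so Eq.~(\ref{eps}) gives $\delta\le\kappa/50$. Then $A(t_1)\le1-0.17\kappa$ and $A(t_2)\ge1-0.02\kappa$. Equation (\ref{lower}) thus holds for this model too.

\subsection{Choice of lattice size}

Given $\lambda$ and $t\ge t_0$, where $t_0\ge\max\{2,4(d+1)/\epsilon\}$, let $n$ be the largest integer for which $\kappa\le1$ and $4(d+1)n/\epsilon\le t$. Since $n+1\le2n$ violates one of these conditions, $\kappa\ge c\min\{1,\lambda^2\nu t^d\}$. Equation (\ref{lower}) then proves parts (a), (b) and (c) of Result \ref{R3}.

For the last statement, note that the first inequality for each of $A(t_1)$ and $A(t_2)$ in Eq.~(\ref{Adriven}), and both inequalities in Eq.~(\ref{Astatic}), hold for all $\kappa$. Fix a large number $\kappa_0$, then choose $\epsilon$ so that $\epsilon\tau_0\kappa_0$ is small. Finally let $\lambda\to0$, with $n$ chosen so that $\kappa\to\kappa_0$. In this way $A(t_1)$ is made as small as desired and $A(t_2)$ as close to $1$ as desired, with $t_2\le C_\vartheta\lambda^{-2/d}$. Equation (\ref{witness}) completes the proof.

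Equation (\ref{lower}) also shows that the term $\lambda^2N$ in Result \ref{R1} cannot be improved.

\section{Conclusions}

For a large composite system with a reservoir at each site, the smoothly coarse-grained equation (\ref{ULE}) describes all local observables for $t\ll\lambda^{-2/d}$, with no assumption on the system beyond locality. This time range is optimal among Markovian descriptions. In two or more dimensions every such description can be in error by almost $\frac12$ while $\lambda^2t$ is still arbitrarily small. Even for a static chain, no error bound that depends only on the local parameters of the model can tend to zero with $\lambda$ over all times $t=O(\lambda^{-2})$. Some additional hypothesis, such as that of \cite{IM25}, is therefore necessary.

These are worst-case statements. The examples are designed so that operators refocus, their size grows as $\lambda$ decreases, and they avoid reservoir noise at the relevant frequency. Typical systems may behave much better. For static Hamiltonians in $d\ge3$, the planar example shows failure by a time of order $\lambda^{-1}$, but it is not settled here whether $\lambda^{-2/d}$ is attained. Nor does the lower bound apply to descriptions that know when the coupling began, through an initial slip map or a transient generator. The examples suggest that such descriptions are the natural way to go further.

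\appendix
\section{Locality estimates\label{Locality}}

The on-site terms $h_x^0$ can be removed by an interaction picture that changes no supports or norms. We use the Lieb--Robinson bound in the following form, which is Theorem 2 of \cite{NVZ} with decay function $e^{-\mu|x|}(1+|x|)^{-d-1}$.

Suppose a generator is a sum of time-dependent terms $\mathcal G_a$ of Lindblad form, Hamiltonian terms included, each supported in a ball of radius $r_a$. Suppose that at every site and time the terms containing that site obey
\begin{equation}
\sum_a\|\mathcal G_a\|_{\rm cb}\,e^{2\mu r_a}(1+r_a)^{d+1}\le v_0.
\label{cond}
\end{equation}
Let $Y$ be a local observable centred at the origin, evolved for a time at most $t$. Then every map $\cK$ supported on a set $Z$, with $\cK(1)=0$, satisfies
\begin{equation}
\|\cK Y\|\le C\|\cK\|_{\rm cb}\,e^{vt-\mu\,{\rm dist}(0,Z)},
\label{LR}
\end{equation}
where $C$ and $v$ depend only on $d,r,\mu,v_0$.

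For unitary dynamics, with $\cK$ a commutator, the same bound holds for arbitrary site Hilbert spaces and bounded, strongly continuous interactions \cite{NSY}. It thus applies to the exact evolution, once each reservoir and its coupling are included in the on-site interaction picture. Applied to $H_S$ alone with $\mu=1$, and combined with the trivial bound $2$ on each commutator, it gives Eq.~(\ref{comm}).

\emph{Truncation of the jump operators.} Quasi-locality of Eq.~(\ref{ULE}) was shown in \cite{IM25}. We need a version in which each truncated term is of Lindblad form. Let $\cD_x$ be the contribution of reservoir $x$ to the adjoint generator of Eq.~(\ref{ULE}). Define $\cD_x^{(k)}$ in the same way, but keep only the couplings $h_y$ with $|y-x|\le k$ when computing $X_x(u|s)$ in Eq.~(\ref{LQ}). This term is of Lindblad form and is supported within distance $k+r$ of $x$.

By Duhamel's formula and Eq.~(\ref{LR}), with $v$ increased if necessary, the truncation changes $X_x(u|s)$ by at most
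\begin{equation}
\min\{2,Ce^{v|u-s|-k}\}\le Ce^{\theta(v|u-s|-k)},\qquad\theta=\min\{1,1/(2v\tau_c)\}.
\end{equation}
Integrating against the windows in Eq.~(\ref{decay}) gives
\begin{equation}
\|\cD_x^{(k)}\|_{\rm cb}\le C\lambda^2,\qquad\|\cD_x-\cD_x^{(k)}\|_{\rm cb}\le C\lambda^2e^{-\theta k}.
\end{equation}

Choose $k_0=\lceil(2/\theta)\ln(1/\lambda)\rceil$ and $\mu=\theta/4$. The terms $\cD_x^{(k_0)}$ contribute at most $C\lambda k_0^{2d+1}\le C$ to Eq.~(\ref{cond}). The equation truncated at $k_0$ therefore obeys Eq.~(\ref{LR}) with constants independent of $\lambda$.

Let $Y$ be a local observable evolved by this truncated equation. For each $k$, Eq.~(\ref{LR}) and the trivial bound give
\begin{equation}
\sum_x\|(\cD_x^{(k+1)}-\cD_x^{(k)})Y\|\le C\lambda^2e^{-\theta k}(1+t+k)^d.
\end{equation}
The sum over $k\ge k_0$ is at most $C\lambda^4\ell^d$. The full propagator is a contraction, so Duhamel's formula shows that the full and truncated equations differ on local observables by at most $C\lambda^4t\ell^d$. This holds on any finite lattice.

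\emph{Restriction to a ball.} Keep only the sites within distance $R$ of the origin, and the couplings contained in that ball. In the exact Hamiltonian and in the truncated generator, only terms centred at $|x|\ge R-k_0-2r$ are affected. Duhamel's formula and Eq.~(\ref{LR}) bound the change in either evolution by
\begin{equation}
Ct\,e^{vt}\sum_{|x|\ge R-k_0-2r}e^{-\mu(|x|-k_0-r)}.
\end{equation}
This is at most $\lambda^2$ when $R$ is a sufficiently large constant times $\ell$.

For Eq.~(\ref{ULE}) we therefore truncate the jump operators, restrict to the ball, and undo the truncation on the ball. For the exact evolution we only restrict. The total cost is at most $C(\lambda^2+\lambda^4t\ell^d)$, as used in Section \ref{Deriv}.

\end{document}
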